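\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Ex}{\mathbb{E}}

\title{Rainbow Index and Robust Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em $k$-rainbow index} $rx_k(G)$ of a connected graph $G$ is the least number of colours in an edge colouring under which any $k$ vertices lie in a tree with no repeated colour. We prove that a connected graph of order $n$ and minimum degree $\delta\geq 6$ has $rx_k(G)\leq 3n/(\delta+1)+Ck$ for every $k$, where $C$ is an absolute constant. This is best possible apart from the value of $C$. The earlier general bound was of order $k^2n/\delta$. The case $k=3$ settles a conjecture of Cai, Li and Zhao, who had verified it for $\delta\leq 5$. For those small degrees and arbitrary $k$, we obtain the bound up to an error of $\varepsilon n$.

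The method also applies to vertex colourings and total colourings. For every $\delta$, we show that the rainbow vertex-connection number is at most $3n/(\delta+1)$ and that the total rainbow connection number is at most $6n/(\delta+1)+9$. Both bounds are tight up to additive constants.
\end{abstract}

\noindent{\bf Keywords:} rainbow index, rainbow tree, rainbow vertex-connection, total rainbow connection, connected dominating set, minimum degree.

\section{Introduction}

A set of coloured objects is {\em rainbow} if its members have pairwise different colours. Let $G$ be a connected graph of order $n$ and let $2\leq k\leq n$. The {\em $k$-rainbow index} $rx_k(G)$ is the least number of colours with which the edges of $G$ can be coloured so that any $k$ vertices lie in a tree whose edge set is rainbow. For instance, $rx_2(G)$ is the rainbow connection number $rc(G)$, and $rx_n(G)=n-1$. One always has $k-1\leq rx_k(G)\leq n-1$. Background can be found in the survey \cite{survey}.

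The parameter is due to Chartrand, Okamoto and Zhang \cite{COZ}. For $k=2$, its dependence on the minimum degree $\delta$ is understood. Krivelevich and Yuster \cite{KY} proved $rc(G)<20n/\delta$, and Chandran, Das, Rajendraprasad and Varma \cite{CDRV} proved $rc(G)\leq 3n/(\delta+1)+3$, which is tight up to an additive constant. Cai, Li and Zhao conjectured that $rx_3(G)\leq 3n/(\delta+1)+C$ \cite[Conjecture 1]{CLZ3}. They also asked for the true behaviour of $rx_k(G)$ in terms of $\delta$ for general $k$ \cite{CLZk}. We prove the conjecture and determine that behaviour (Theorem \ref{thm:main} and Corollary \ref{cor:conj} in Section \ref{sec:results}).

Our starting point is the strategy of \cite{CDRV}. One grows a connected set $D$ along shortest paths, spending three colours for every $\delta+1$ newly dominated vertices. The vertices that remain undominated leave part of the budget unspent, and this pays for giving every vertex two ways into $D$. A few more colours then suffice outside $D$.

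When $k$ exceeds the number of ways into $D$, the last step can require a number of colours that grows with $n$ (Remark \ref{rem:unbounded}). We deal with this in two stages. First we show that this number is small compared with $n/\delta^2$, apart from a term linear in $k$ (Theorem \ref{thm:demand}). Then we show that if the construction of $D$ uses nearly the whole budget, its spanning tree can be rerouted in many places at no cost. The tree can therefore lend its own colours to the rest of the graph. The unspent budget also gives the right bounds for the vertex and total versions of the problem (Theorem \ref{thm:vertex}).

\subsection{Preliminaries}

Graphs are finite and simple. Table \ref{tab:notation} lists our notation.

\begin{table}[ht]
\centering
\caption{Notation for a graph $G$ and a set $D\subseteq V(G)$.}
\label{tab:notation}
\medskip
\begin{tabular}{ll}
\hline
$n$, $\delta$ & Order and minimum degree of $G$\\
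$d$ & $\delta+1$\\
$N^i(D)$ & Vertices whose distance from $D$ is exactly $i$\\
$N[D]$, $N[v]$ & $D\cup N^1(D)$, and $N[\{v\}]$\\
$G[D]$ & Subgraph induced by $D$\\
\hline
\end{tabular}
\end{table}

\begin{defn}
A set $D\subseteq V(G)$ is {\em $\ell$-step dominating} if no vertex is farther than $\ell$ from it, and {\em dominating} if this holds with $\ell=1$. It is {\em connected} if $G[D]$ is connected.
\end{defn}

\begin{defn}
The {\em $k$-vertex-rainbow index} $rvx_k(G)$ \cite{Mao} is the least number of vertex colours such that every set $S$ of $k$ vertices lies in a tree whose vertices outside $S$ form a rainbow set. The {\em rainbow vertex-connection number} \cite{KY} is $rvc(G)=rvx_2(G)$. The {\em total rainbow connection number} $trc(G)$ \cite{LMS} is the least number of colours on $V(G)\cup E(G)$ such that any two vertices are joined by a path whose edges and internal vertices together form a rainbow set.
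\end{defn}

A colour is {\em private} if it is given to just one object. We rely on two known results about domination.

\begin{fact}[\cite{CDRV}]\label{fact:twostep}
Every connected graph has a connected two-step dominating set $D$ with $|D|\leq 3(n-|N^2(D)|)/d-2$.
\end{fact}

\begin{fact}[\cite{KW,GW}]\label{fact:leaves}
A connected graph with $\delta=3,4,5$ has a spanning tree with at least $n/4+2$, $(2n+8)/5$, $n/2+2$ leaves, respectively. Hence every connected graph with $\delta\leq5$ has a connected dominating set of size at most $3n/d$ (take $V(G)$ if $\delta\leq2$).
\end{fact}

We also use two standard inequalities \cite{AS}. By Chernoff's bound, a sum of independent indicators with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. By Harris's inequality, two increasing events $A,A'$ for a random subset with independently chosen members satisfy $\Pr(A\cap A')\geq\Pr(A)\Pr(A')$.

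\section{Our Results}
\label{sec:results}

The main result is Theorem \ref{thm:main}, and Theorems \ref{thm:demand} and \ref{thm:protect} are the tools for it. We state the first tool abstractly because it will be applied both to edges and to vertices.

\begin{defn}[Demand system]
A {\em demand system of rank $\ell$} consists of a finite set of {\em elements} and a finite set of {\em demands}. Each demand has a family of {\em routes}, which are sets of at most $\ell$ elements. The system is {\em $r$-robust} if, for every set $X$ of fewer than $r$ elements, every demand has a route disjoint from $X$. A colouring of the elements {\em serves} a set of demands if one route can be chosen for each of them so that the union of the chosen routes is rainbow. The chosen routes may overlap.
\end{defn}

\begin{thm}\label{thm:demand}
For all $\ell\geq1$ and $\varepsilon>0$ there is a constant $C=C(\ell,\varepsilon)$ with the following property. If $r\geq3$ and $k\geq1$, then every $r$-robust system of rank $\ell$ with $\nu$ demands has a colouring with at most $\varepsilon\nu/r^2+Ck$ colours which serves every set of at most $k$ demands.
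\end{thm}
See Section \ref{sec:demand} for the proof.

\begin{defn}[Robust dominating set]
Let $B\subseteq E(G)$. A set $D$ is an {\em $r$-robust $\ell$-step dominating set with $B$ protected} if it remains $\ell$-step dominating whenever fewer than $r$ edges outside $B$ are deleted.
\end{defn}

\begin{cor}\label{cor:extend}
If $r\geq3$ and $D$ is a connected $r$-robust $\ell$-step dominating set with $B$ protected, then for every $\varepsilon>0$,
$$rx_k(G)\leq |D|-1+|B|+\varepsilon n/r^2+C(\ell,\varepsilon)k.$$
\end{cor}
\begin{proof}
Give private colours to the edges of $B$ and of a spanning tree of $G[D]$. Take the remaining edges as elements and the vertices as demands. The routes of $v$ are the sets $E(P)\setminus B$, where $P$ is a path of length at most $\ell$ from $v$ to $D$ that meets $D$ only in its last vertex. This system is $r$-robust, so Theorem \ref{thm:demand} applies.
\end{proof}

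\begin{rem}\label{rem:unbounded}
Some term growing with $n$ is necessary here when $k>r$. The graph $K_{r,n-r}$ has a connected $r$-robust $1$-step dominating set of size $r+1$ with nothing protected. If $q$ colours are used and $n-r\geq kq^r$, then some $k$ vertices of the large side see the same $r$-tuple of colours, and no rainbow tree contains them.
\end{rem}

The next theorem says that the cost of robustness is proportional to the number of undominated vertices.

\begin{thm}\label{thm:protect}
Let $r$ and $h$ be positive integers with $r+h\leq\delta+1$, and let $D$ be an $L$-step dominating set. There is a set $B$ of at most $(n-|N[D]|)/h$ edges, each with an end outside $D$, such that $D$ is an $r$-robust $3L$-step dominating set with $B$ protected.
\end{thm}
See Section \ref{sec:protect} for the proof.

\begin{thm}\label{thm:main}
Let $G$ be a connected graph of order $n$ and minimum degree $\delta$, and let $2\leq k\leq n$.
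\begin{enumerate}
\item[(i)] If $\delta\geq6$, then for an absolute constant $C$,
$$rx_k(G)\leq\frac{3n}{\delta+1}+Ck.$$
\item[(ii)] If $\delta\leq5$ and $\varepsilon>0$, then $rx_k(G)\leq\frac{3n}{\delta+1}+\varepsilon n+C_\varepsilon k$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{enumerate}
For each $\delta\geq3$, infinitely many graphs satisfy $rx_k(G)\geq\frac{3n}{\delta+1}+\frac k2-4$ for all $2\leq k\leq n/2$.
\end{thm}
The proof and the examples are in Section \ref{sec:main}.

\begin{cor}[Conjecture of Cai, Li and Zhao]\label{cor:conj}
There is an absolute constant $C$ such that every connected graph of order $n\geq3$ has $rx_3(G)\leq 3n/(\delta+1)+C$.
\end{cor}
\begin{proof}
For $\delta\leq2$ use $rx_3(G)\leq n-1$. For $3\leq\delta\leq5$, the bound $rx_3(G)\leq3n/(\delta+1)+4$ is proved in \cite{CLZ3}. Theorem \ref{thm:main}(i) covers all other degrees.
\end{proof}

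\begin{rem}
The best earlier bounds known to us for $\delta\geq6$ are in \cite{CLZ3,CLZk}. One is
$$rx_k(G)<\frac{10nk2^t}{\delta-2^{t+1}+2}-k-2,\qquad 2^t\leq k<2^{t+1},$$
which reads $60n/(\delta-2)-5$ for $k=3$. The others have main term $(1+o_\delta(1))n\ln\delta/\delta$ and require $k=3$ or $k<\sqrt{\ln\delta}$. Theorem \ref{thm:main} gives the optimal main term $3n/(\delta+1)$ for every $\delta\geq3$ throughout the range $k=o(n/\delta)$. We do not know whether the term $\varepsilon n$ can be removed when $\delta\in\{3,4,5\}$ and $k\geq4$.
\end{rem}

\begin{thm}\label{thm:vertex}
There is an absolute constant $C$ such that every connected graph satisfies
$$rvc(G)\leq\frac{3n}{\delta+1},\qquad rvx_k(G)\leq\frac{3n}{\delta+1}+Ck,\qquad trc(G)\leq\frac{6n}{\delta+1}+9.$$
For each $\delta\geq3$, infinitely many graphs satisfy $rvc(G)\geq\frac{3(n-2)}{\delta+1}-2$ and $trc(G)\geq\frac{6(n-2)}{\delta+1}-3$.
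\end{thm}
See Section \ref{sec:vertex} for the proof.

\begin{rem}
Krivelevich and Yuster \cite{KY} proved $rvc(G)<11n/\delta$. Li and Shi \cite{LS} obtained the coefficient $3$ when $\delta\leq5$ or $\delta$ is at least about $\sqrt n$, and the coefficient $4$ in between. For $trc(G)$ with $\delta\geq6$, Jiang, Li and Zhang \cite{JLZ} obtained the coefficient $6$ when $\delta$ is at least about $\sqrt n$, and $7$ below that. The dominating set in our proof is essentially that of \cite{LS}. The improvement comes from retaining the term $|N^2(D)|$ of Fact \ref{fact:twostep} and spending it on colours.
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:demand}}
\label{sec:demand}

In this subsection $k\geq1$ may be real, and constants hidden by $O(\cdot)$ depend only on $\ell$. As in \cite{KY}, heavily used objects receive private colours and the others are coloured at random. The first lemma handles bounded $r$.

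\begin{lem}\label{lem:peel}
Let $0<\eta\leq1$. Every $3$-robust system of rank $\ell$ with $\nu$ demands has a colouring with at most $\eta\nu+O(\eta^{-8}k)$ colours which serves every set of at most $k$ demands.
\end{lem}
\begin{proof}
For a demand $v$, choose a route $P$. For each $x\in P$ choose a route $P_x$ avoiding $x$, and for each $y\in P_x$ choose a route avoiding $x$ and $y$. The union $\Gamma(v)$ of these routes has at most $g=\ell+\ell^2+\ell^3$ elements, and it still contains a route of $v$ after any two elements are deleted.

Put $\Delta=\lceil2g/\eta\rceil$. At most $\eta\nu/2$ elements lie in $\Gamma(v)$ for more than $\Delta$ demands $v$. Give them private colours. Let $H$ be the graph on the other elements of $\bigcup_v\Gamma(v)$ in which two elements are adjacent if they lie in a common $\Gamma(v)$. It has at most $g\nu$ vertices and maximum degree at most $g\Delta$. Colour its vertices independently and uniformly with $q=\lceil\eta\nu/2+K\eta^{-8}k\rceil$ new colours, where $K=K(\ell)\geq g$ is large. Elements outside all $\Gamma(v)$ get any colour already in use.

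Call a nonempty set $X\subseteq V(H)$ an {\em obstruction} if $|X|\leq gk$, every component of $H[X]$ has at least three vertices, and every colour on $X$ occurs at least twice on $X$. We estimate the expected number of obstructions of size $z$.

There are at most $\sum_{j\leq z/3}\binom{g\nu}{j}\leq(3eg\nu/z)^{z/3}$ choices for a set of roots, one in each component. Given the roots, a breadth-first search encodes $X$ by a binary string of length $zg\Delta$ with at most $z$ ones. There are at most $(eg\Delta)^z$ such strings. When the colours of an obstruction are revealed in order, at least $z/2$ of them repeat an earlier colour. For a given $X$ this has probability at most $2^z(z/q)^{z/2}$. The expected number is therefore at most $\beta_z^z$, where
$$\beta_z=2eg\Delta\,(3eg\nu/z)^{1/3}(z/q)^{1/2}.$$
Since $z\leq gk$ and $q^3\geq(\eta\nu/2)^2K\eta^{-8}k$, we have $\beta_z^6=O(\eta^{-6}\nu^2k/q^3)=O(1/K)$. For large $K$ every $\beta_z$ is at most $1/3$, so some colouring has no obstruction. Fix it.

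Given a set $S$ of at most $k$ demands, start with $Y=V(H)\cap\bigcup_{v\in S}\Gamma(v)$. Let $X$ consist of the elements of $Y$ whose colour occurs more than once on $Y$. If $X\neq\emptyset$, then $H[X]$ has a component with at most two vertices, because $X$ is not an obstruction. Delete this component from $Y$, recompute $X$, and repeat until $Y$ is rainbow.

If a deleted component meets $\Gamma(v)$, it contains the whole clique $X\cap\Gamma(v)$. As $X$ only shrinks, $\Gamma(v)$ loses nothing afterwards. Thus each $\Gamma(v)$ with $v\in S$ loses at most two elements and retains a route.
\end{proof}

For large $r$ the factor $\eta^{-8}$ is too expensive. We first reduce the number of unserved demands by repeated halving.

\begin{lem}\label{lem:halve}
Let the integer $s$ be sufficiently large in terms of $\ell$. Consider a system with at most $s^{40}k$ demands, each having $s$ pairwise disjoint routes. Suppose that every element has a type in $\{1,\dots,\ell\}$ and that no route contains two elements of one type. Then there is a colouring with $O(k)$ colours such that every set of at most $k$ demands is served once at most $k/2$ of its members are discarded.
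\end{lem}
\begin{proof}
Keep only the $s$ disjoint routes of each demand. A {\em random colouring} will give each element the pair consisting of its type and an independent uniform label from $\{1,\dots,q\}$. Every single route is then rainbow.

Suppose first that $s\geq6\ell^2k$, and take $q=\lceil2\ell k\rceil$. If a set $F$ of colours has at most $k$ members of each type, a given route avoids $F$ with probability at least $1/2$. So the probability that some such $F$ meets all routes of some demand is at most $s^{41}2^{\ell q}2^{-s}\leq s^{41}2^{-s/2}<1$. When this does not happen, any $k$ demands can be served greedily.

Now let $s<6\ell^2k$. At most $\ell k$ elements lie in routes of more than $s^{41}$ demands. Give them private colours and ignore them from now on. For a set $T$ of demands, let $\Gamma(T)$ be the set of remaining elements in their routes. Let $\rep(T)$ be $|\Gamma(T)|$ minus the number of colours on $\Gamma(T)$. Colour randomly with $q=\lceil Kk\rceil$, where $K=K(\ell)$ is large, and put $M=s^{40}k$.

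If $|T|=t$, then $|\Gamma(T)|\leq\ell st$, and each element repeats an earlier colour of $\Gamma(T)$ with conditional probability at most $\ell st/q$. Hence $\Ex\,e^{\rep(T)}\leq\exp(2(\ell st)^2/q)$. By Markov's inequality, the bound
\begin{equation}\label{eq:rep}
\rep(T)\leq 2(\ell st)^2/q+t\ln(9M/t)
\end{equation}
fails with probability at most $(t/9M)^t$. There are at most $(eM/t)^t$ sets of size $t$, and $\sum_{t\geq1}(e/9)^t<1$. We may therefore fix a colouring in which \eqref{eq:rep} holds for every nonempty $T$.

\smallskip\noindent{\em Sampling.}
Let $S$ be a set of at most $k$ demands. The {\em weight} $w(x)$ of $x\in\Gamma(S)$ is the number of demands in $S$ with a route containing $x$. Thus $w(x)\leq\min\{k,s^{41}\}$. Let $\theta_0=s/(16\ell)\geq1$, and let $\Theta$ consist of $\theta_0$ and all numbers $2^j\theta_0\leq\min\{k,s^{41}\}$ with integer $j\geq1$. For $\theta\in\Theta$, let $T_\theta$ contain each member of $S$ independently with probability $1/\theta$, and put $\Phi(\theta)=\Ex\rep(T_\theta)$. We have
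\begin{equation}\label{eq:hit}
\Pr(x\in\Gamma(T_\theta))\geq1-e^{-w(x)/\theta}\geq\tfrac12\min\{1,w(x)/\theta\}.
\end{equation}
Every $\theta\in\Theta$ satisfies $k/\theta\geq1/\ell$, so $\Ex|T_\theta|^2\leq2\ell(k/\theta)^2$. The function $t\ln(9M/t)$, taken as $0$ at $0$, is concave and increasing on $[0,M]$. Hence \eqref{eq:rep} gives $\theta\Phi(\theta)\leq4\ell^3s^2k/(K\theta)+k\ln(9s^{81})$. Since $|\Theta|=O(\ln s)$, for large $K$ and $s$ we get
\begin{equation}\label{eq:sum}
\sum_{\theta\in\Theta}\theta\Phi(\theta)\leq\frac{128\ell^4sk}{K}+O(k\ln^2s)\leq\frac{sk}{40}.
\end{equation}

\smallskip\noindent{\em Heavy colours.}
A colour is {\em heavy} if it appears on an element of weight at least $\theta_0$, and {\em light} otherwise. For each heavy colour, choose an element of that colour with maximum weight as its {\em leader}. The other elements of $\Gamma(S)$ with that colour are {\em followers}.

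For a follower $x$, let $\theta(x)$ be the largest member of $\Theta$ not exceeding $w(x)$, or $\theta_0$ if there is none. Then $w(x)<2\theta(x)$, and the leader of $x$ has weight at least $\theta(x)$. By \eqref{eq:hit} and Harris's inequality, $x$ and its leader both lie in $\Gamma(T_{\theta(x)})$ with probability at least $w(x)/(8\theta(x))$. The number of followers that lie in $\Gamma(T)$ together with their leaders is at most $\rep(T)$. So the total weight of all followers is at most $8\sum_\theta\theta\Phi(\theta)$.

\smallskip\noindent{\em Choosing routes.}
Start with $U=\emptyset$ and go through $S$. Whenever the current demand has a route without followers whose addition keeps $U$ rainbow, add one such route to $U$. Otherwise discard the demand.

Let $X$ consist of the elements of $\Gamma(S)$ whose colour is light and appears on the final $U$. At most $\ell k$ colours appear on $X$, so $|X\cap\Gamma(T)|\leq\ell k+\rep(T)$ for every $T$. Taking $T=T_{\theta_0}$ and using \eqref{eq:hit}, we see that $X$ has total weight at most $2\theta_0(\ell k+\Phi(\theta_0))$.

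Two different elements of one heavy colour cannot both be leaders. Therefore each of the $s$ disjoint routes of a discarded demand contains a follower or a member of $X$. By \eqref{eq:sum}, the number of discarded demands is at most
$$\frac1s\Big(10\sum_{\theta\in\Theta}\theta\Phi(\theta)+2\theta_0\ell k\Big)\leq\frac k4+\frac k8<\frac k2.$$
\end{proof}

\noindent{\em Statement.} For $r\geq3$, an $r$-robust system of rank $\ell$ with $\nu$ demands has a colouring with at most $\varepsilon\nu/r^2+C(\ell,\varepsilon)k$ colours which serves every set of at most $k$ demands.

\begin{proof}
We show that $O(k+\nu/r^3)$ colours suffice when $r$ is large in terms of $\ell$. This proves the statement for all $r$ beyond some $r_0(\ell,\varepsilon)$. Lemma \ref{lem:peel} with $\eta=\min\{1,\varepsilon/r_0^2\}$ covers the remaining $r$.

Demands with an empty route can be ignored. By robustness, greedy selection gives every other demand at least $r/\ell$ pairwise disjoint routes. Put
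$$s=\lceil r^{3/4}\rceil,\qquad J=\lceil24\log_2r\rceil,\qquad k_0=\max\{k,\nu/r^3\},\qquad k_i=2^{-i}k_0.$$
Independently give each element a uniformly random {\em class} in $\{0,\dots,J\}$ and type in $\{1,\dots,\ell\}$. A route is {\em $i$-good} if its elements all have class $i$ and have distinct types. This has probability at least $(\ell(J+1))^{-\ell}$. For large $r$, the expected number of $i$-good routes among the selected routes of a demand is thus at least $2s$.

Call a demand {\em exceptional} if this number is less than $s$ for some $i$. By Chernoff's bound we can fix the classes and types so that at most $\nu(J+1)e^{-s/4}\leq\nu/r^3$ demands are exceptional.

Colour the classes with disjoint palettes. For class $i$, consider the non-exceptional demands with their $i$-good routes. If $i<J$, then $\nu\leq r^{27}k_i\leq s^{40}k_i$, and we apply Lemma \ref{lem:halve} with $k_i$ in place of $k$. For $i=J$ we apply Lemma \ref{lem:peel} with $k_J\leq r^{-24}k_0$ and $\eta=r^{-3}$. A class with $k_i<1$ will not be needed and receives any colour already in use. Finally, recolour one route of each exceptional demand with private colours, which keeps every rainbow set rainbow. In all, $O(k_0)$ colours are used.

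Given at most $k$ demands, serve the exceptional ones by their private routes. Among the others, class $0$ serves all but at most $k_1$. Class $1$ serves all but at most $k_2$ of those that remain, and so on. Class $J$ serves whatever is left.
\end{proof}

\subsection{Proof of Theorem \ref{thm:protect}}
\label{sec:protect}

{\em Statement.} If $r+h\leq\delta+1$, then an $L$-step dominating set $D$ becomes an $r$-robust $3L$-step dominating set on protecting at most $(n-|N[D]|)/h$ edges, each with an end outside $D$.

\begin{proof}
For each $v\in N^j(D)$ with $j\geq1$, fix one edge from $v$ to $N^{j-1}(D)$ and call it the {\em leg} of $v$. Examine these vertices in any order, with no vertex claimed at the start. If the current vertex $v\in N^j(D)$ has at least $h$ unclaimed neighbours in $N^{j+1}(D)$, let $v$ {\em claim} them and put its leg in $B$. Claimed vertices lie outside $N[D]$ and are claimed only once. So $|B|\leq(n-|N[D]|)/h$.

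Delete fewer than $r$ edges outside $B$. It suffices to show that each $v\in N^j(D)$ with $j\geq1$ still reaches $N^{j-1}(D)$ within three steps. This is clear if the leg of $v$ is in $B$. Otherwise $v$ has at least $\delta-h+1\geq r$ neighbours $u$ of the following kinds, each of which gives a path to $N^{j-1}(D)$.
\begin{itemize}
\item If $u\in N^{j-1}(D)$, take the edge $vu$.
\item If $u\in N^j(D)$, take $vu$ and the leg of $u$.
\item If $u\in N^{j+1}(D)$ is claimed by some $u'\neq v$, take $vu$, $uu'$ and the leg of $u'$.
\end{itemize}
The last edge of a path of the third kind is in $B$. No two of these paths share an edge outside $B$, so one of them survives.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:main}

{\em Statement.} (i) If $\delta\geq6$, then $rx_k(G)\leq3n/d+Ck$. (ii) If $\delta\leq5$, then $rx_k(G)\leq3n/d+\varepsilon n+C_\varepsilon k$.

\begin{proof}
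Part (ii) is trivial for $\delta\leq2$. For $3\leq\delta\leq5$, take the dominating set of Fact \ref{fact:leaves}. By Theorem \ref{thm:protect} with $r=3$ and $h=1$, it is $3$-robust and $3$-step dominating with nothing protected. Now apply Corollary \ref{cor:extend}.

For part (i) we have $d\geq7$. Put $m=600$ and $L=3m$. From here on, constants hidden by $O(\cdot)$ are absolute.

\medskip\noindent{\bf Stage 1: growing a tree.}
Start with a one-vertex tree $T$, and write $D=V(T)$ throughout. A {\em candidate} is a path $(x_0,\dots,x_L)$ with $x_i\in N^i(D)$ for all $i$. Its {\em gain} is the amount by which $|N[D]|$ would grow if it were added to $T$. As long as a candidate exists, add one of maximum gain.

The sets $N[x_3],N[x_6],\dots,N[x_L]$ are disjoint from each other and from $N[D]$. So every gain is at least $md$. Call a step {\em tight} if its gain equals $md$. Let $\tau$ be the number of steps, and let $md\tau+\xi$ be the sum of their gains. At most $\xi$ steps are not tight. The final set $D$ is $L$-step dominating. With $z=n-|N[D]|$, we have
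\begin{equation}\label{eq:tree}
n=|N[v_0]|+md\tau+\xi+z,\qquad |E(T)|=3m\tau,
\end{equation}
where $v_0$ is the starting vertex. We choose $v_0$ of degree $\delta$, so that $|N[v_0]|=d$.

\medskip\noindent{\bf Stage 2: finding switches.}
Consider a tight step, with $D$ as it was just before that step. Every candidate then has gain exactly $md$. For any candidate $(x_0,\dots,x_L)$, the set $Y=\bigcup_{i=3}^LN[x_i]$ misses $N[D]$. Hence $Y$ is the disjoint union of the $m$ sets $N[x_{3j}]$, and each of these has size $d$.

For $y\in Y$, let $I(y)=\{i:3\leq i\leq L,\ y\in N[x_i]\}$. This set lies within three consecutive integers, and
$$\sum_{y\in Y}(3-|I(y)|)\leq3md-(3m-2)d=2d.$$
So at most $2d$ vertices of $Y$ have $|I(y)|<3$. For $4\leq i\leq L-1$ define
$$U_i=N[x_{i-1}]\cap N[x_{i+1}],\qquad p(u)=\big|N[u]\setminus(N[x_{i-1}]\cup N[x_{i+1}])\big|\quad(u\in U_i),$$
and let $p_i=\max_{u\in U_i}p(u)$. The set $U_i\subseteq Y\cap N^i(D)$ lies in a single $N[x_{3j}]$, so $|U_i|\leq d$. Every $y$ with $|I(y)|=3$ belongs to some $U_i$, so $\sum_i|U_i|\geq(m-2)d$.

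A vertex $y$ counted by $p(x_i)$ has $i\in I(y)$ and $i\pm1\notin I(y)$, which forces $|I(y)|\leq2$. Thus $\sum_ip(x_i)\leq4d$, and this holds for every candidate. Replace each $x_i$ with $i$ even and $4\leq i\leq L-1$ by a vertex of $U_i$ attaining $p_i$. The result is a candidate with the same vertices in the odd positions. Hence the sum of $p_i$ over even $i$ is at most $4d$, and the same argument applies to odd $i$. Since $d\geq7$ and $m=600$,
$$\sum_{i=4}^{L-1}\big(|U_i|-10p_i\big)\geq(m-82)d>2d+2(3m-4).$$
This sum has $3m-4$ terms, each at most $d$. So at least three terms exceed $2$.

Apply this to the path actually added in the step, and choose two such indices differing by at least $2$. Each chosen index $i$ gives a {\em switch}. Its {\em ports} are $a=x_{i-1}$ and $b=x_{i+1}$. Its {\em inner vertices} are $u_0=x_i$ and two further vertices $u_1,u_2\in U_i$. Each inner vertex is adjacent to both ports and has fewer than $(d-2)/10$ neighbours outside $N[a]\cup N[b]$.

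Inner vertices of different switches are distinct and non-adjacent, and no port is an inner vertex. For switches of one step, this follows by comparing their distances from $D$. For different steps, it holds because at the later step the earlier switch lies in $N[D]$, while the later one is at distance at least $3$ from $D$.

Discard a switch if the path of a later step contains one of its inner vertices. Such a path meets the current $N[D]$ only in the adjacent vertices $x_0,x_1$. So each step discards at most one switch. From now on, switches are those never discarded, and $T$ and $D$ are the final tree and its vertex set. The number $\sigma$ of switches satisfies $\sigma\geq2(\tau-\xi)-\tau$. With \eqref{eq:tree}, this gives
\begin{equation}\label{eq:n}
n\leq d+md\sigma+3md\xi+z.
\end{equation}

In each switch, $u_0$ has degree two in $T$ and $u_1,u_2\notin D$. A {\em state} is a tree obtained from $T$ by choosing $j\in\{0,1,2\}$ for each switch and using the path $au_jb$ in place of $au_0b$. Every non-inner vertex of $D$ lies in every state. The {\em frame} is the set of edges that lie in some state.

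\medskip\noindent{\bf Stage 3: colouring outside the frame.}
Let $D^+$ consist of $D$ and all inner vertices. Apply Theorem \ref{thm:protect} to $D^+$ with $r=\lfloor d/2\rfloor\geq3$ and $h=\lceil d/2\rceil$. This gives a set $B$ of at most $2z/d$ edges, none of them in the frame.

Put $\ell=3L+4$. A {\em link} of a vertex $v$ is a set of at most $\ell$ non-frame edges which, for every state, contains a path (possibly trivial) from $v$ to that state. We claim that $v$ has a link avoiding any given set $X$ of fewer than $r$ edges outside $B$.

Take a path of length at most $3L$ from $v$ to $D^+$ which avoids $X$, and stop it at its first vertex in $D^+$. It has no frame edge. If its end is not an inner vertex, it is a link. So suppose it ends at the inner vertex $u_j$ of a switch with ports $a,b$. Let $u_t$ be either of the two other inner vertices.

Apart from $a$, $b$ and the third inner vertex, $u_j$ has at least $d-4-p(u_j)$ neighbours $y$ in $N[a]\cup N[b]$. This number is at least $r$: for $7\leq d\leq12$ we have $p(u_j)=0$, and for $d\geq13$ we have $0.9d-4\geq d/2$. If $y=u_t$ or $y\in D$, take the edge $u_jy$. Otherwise $y\notin D^+$, and we take $u_jy$ followed by an edge from $y$ to $a$ or $b$. These paths are edge-disjoint and avoid the frame, and each reaches every state that uses $u_t$. One of them avoids $X$. Adding such a path for both choices of $u_t$ completes a link and proves the claim.

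The links, with the edges of $B$ removed, are therefore the routes of an $r$-robust system with $n$ demands. Apply Theorem \ref{thm:demand} with $\varepsilon=1/(6m)$, and give private colours to $B$. This colours the non-frame edges with a palette $Q_1$ so that any $k$ vertices have links with rainbow union. Since $r^2\geq d^2/6$, inequality \eqref{eq:n} yields
\begin{equation}\label{eq:Q}
|Q_1|\leq\frac{2z}{d}+\frac{n}{md^2}+O(k)\leq\frac{3(z+\xi)}{d}+\frac\sigma4+O(k).
\end{equation}

\medskip\noindent{\bf Stage 4: lending colours.}
Give the edges of $T$ distinct new colours. In every switch, give $au_1$ and $au_2$ the colour of $au_0$. Group the switches into $\lfloor\sigma/2\rfloor$ disjoint ordered pairs, called {\em units}.

Consider a unit with switches $(a,b,u_0,u_1,u_2)$ and $(a',b',u_0',u_1',u_2')$. Give $u_2b$ the colour of $u_0'b'$. The colour of $u_0b$ is the {\em key} of the unit, and $u_1b$, $u_1'b'$, $u_2'b'$ are its {\em spare edges}. Setting the two switches to $(u_1,u_0')$, $(u_2,u_1')$ or $(u_2,u_2')$ brings exactly the corresponding spare edge into the tree. In each case the other three edges used in the unit carry the three original colours other than the key. We call this {\em releasing} the key through that spare edge.

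We now arrange units in levels of decreasing size, in the manner of the recursive constructions of concentrators \cite{Pinsker}. Level $1$ consists of $n_1=\min\{|Q_1|,\lfloor\sigma/4\rfloor\}$ units. Identify their keys with $n_1$ distinct colours of $Q_1$.

Suppose that level $j$ has been chosen and has $n_j$ units. Regard these units as demands, each with its three spare edges as singleton routes. Lemma \ref{lem:peel} with $\eta=1/4$ colours these edges with a new palette $Q_{j+1}$ so that any set of at most $\ell k$ units of level $j$ can pick one spare edge each, all of different colours. Here $|Q_{j+1}|\leq n_j/4+A$, where $A=O(k)$ does not depend on $j$. If $n_j\leq4A$, stop. Otherwise take $n_{j+1}=|Q_{j+1}|\leq n_j/2$ unused units as level $j+1$, and identify their keys bijectively with $Q_{j+1}$.

At most $2n_1\leq\lfloor\sigma/2\rfloor$ units are needed, so there are enough. The palettes $Q_j$ remain pairwise disjoint. Give every edge that is still uncoloured a colour already in use. The colours not on $T$ are $|Q_1|-n_1$ colours of $Q_1$ and the at most $2A$ colours of the last palette. By \eqref{eq:tree} and \eqref{eq:Q}, the total number of colours is at most
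$$\frac{3(n-d-\xi-z)}{d}+\frac{3(z+\xi)}{d}+O(k)\leq\frac{3n}{d}+O(k).$$

It remains to connect a given set $S$ of $k$ vertices. Choose links for them with rainbow union $F_1$, so that $|F_1|\leq\ell k$. Suppose that $F_j$ is a rainbow set of at most $\ell k$ edges with colours in $Q_j$, and that level $j$ exists. At most $\ell k$ units of level $j$ have their key on $F_j$. Release these keys through spare edges of distinct colours, and let $F_{j+1}$ be the set of these edges.

Let $T'$ be the state reached after the last level. Its non-spare edges carry distinct colours of $T$, none of which is a released key. Its spare edges lie in $F=\bigcup_jF_j$. The set $F$ is rainbow because the palettes are disjoint, and every colour of $T$ appearing on $F$ is a released key. So $E(T')\cup F_1$ is rainbow. The links join every vertex of $S$ to $T'$, and hence this set contains a rainbow tree through $S$.
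\end{proof}

\subsubsection*{Tight Examples}

The following chain of cliques, used in \cite{Caro} for $rc(G)$, gives the lower bounds in Theorems \ref{thm:main} and \ref{thm:vertex}.

\begin{example}
Let $\delta\geq3$ and $t\geq2$. Take $t$ disjoint cliques, the first and last of order $d+1$ and the others of order $d$. Delete one edge $a_ib_i$ from the $i$th clique, and add the edges $b_ia_{i+1}$ for $i<t$. The resulting graph has minimum degree $\delta$ and order $n=td+2$. A tree through $a_1$ and $b_t$ contains every $a_i$, every $b_i$ and a further vertex of each clique. Hence $rvc(G)\geq3t-2$ and $trc(G)\geq6t-3$.

For $2\leq k\leq n/2$, let $S$ consist of $a_1$, $b_t$ and $k-2$ vertices other than the $a_i$ and $b_i$, taken from at most $\lceil(k-2)/2\rceil$ cliques. Every tree through $S$ has at least $3t+\lfloor k/2\rfloor-1$ vertices. So $rx_k(G)\geq3t+\lfloor k/2\rfloor-2\geq3n/d+k/2-4$.
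\end{example}

\subsection{Proof of Theorem \ref{thm:vertex}}
\label{sec:vertex}

{\em Statement.} Every connected graph satisfies $rvc(G)\leq3n/d$, $rvx_k(G)\leq3n/d+Ck$ and $trc(G)\leq6n/d+9$.

\begin{proof}
Assume first that $\delta\geq6$, and take $D$ from Fact \ref{fact:twostep}. Suppose that some $v\in N^2(D)$ has at most $d/3$ neighbours in $N^1(D)$. Adding $v$ and one of those neighbours to $D$ lowers $|N^2(D)|$ by at least $2d/3$, so the inequality of Fact \ref{fact:twostep} is preserved. Repeat this as long as possible, and then put $X=N^1(D)$, $W=N^2(D)$ and $w=|W|$. Now
$$|D|\leq3(n-w)/d-2,$$
and every vertex of $W$ has at least $r=\lfloor d/3\rfloor+1\geq3$ neighbours in $X$.

If $w<q^{r-1}$, there is a map $f:X\to\{1,\dots,q\}$ taking at least two values on the neighbours in $X$ of each vertex of $W$. Indeed, a random map fails with probability at most $wq^{1-r}$. We shall use the inequalities $r(q-1)\leq q^{r-1}$ and $2r(q-2)\leq q^{r-1}$ for $q\geq2$. Both hold for $r=3$, and hence for all $r\geq3$ by induction.

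\smallskip\noindent{\em Vertex colourings.}
Give the vertices of $D$ distinct colours. Vertices of $W$ will occur only as prescribed vertices, so they may take any colour already in use. For $rvc(G)$, take $q=\lfloor3w/d\rfloor+2$. Then $w<r(q-1)$, so $f$ exists, and we colour $X$ by $f$ with $q$ new colours. Any two vertices of $W$ have neighbours in $X$ of different colours, and a vertex outside $W$ reaches $D$ without an intermediate vertex. Hence $rvc(G)\leq|D|+q\leq3n/d$.

For $rvx_k(G)$, regard each vertex of $W$ as a demand whose routes are its neighbours in $X$, taken as singletons. Theorem \ref{thm:demand} colours $X$ with at most $w/r^2+Ck\leq3w/d+Ck$ new colours so that any $k$ vertices of $W$, or fewer, are dominated by a rainbow subset of $X$. This gives the second bound.

\smallskip\noindent{\em Total colouring.}
Take $q=\lfloor3w/(2d)\rfloor+3$. Then $w<2r(q-2)$, so $f$ exists. Following \cite{CDRV}, choose a spanning tree in each component of $G[X]$, and let $g:X\to\{0,1\}$ be a proper colouring of this forest. Give private colours to the vertices and edges of a spanning tree of $G[D]$. For $x\in X$, colour one edge from $x$ to $D$, its {\em leg}, with $(f(x),g(x))$. Colour $x$ itself with $(f(x),2)$, and its edges to $W$ with $(f(x),3)$. Use one further colour for all remaining edges and another for the vertices of $W$. The number of colours is at most $2|D|-1+4q+2\leq6n/d+9$.

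It suffices to lead any two vertices into $D$ without repeating a colour. A path into $D$ through a single vertex $x\in X$ and its leg uses distinct colours, all with first coordinate $f(x)$. A vertex of $W$ can choose between two values of $f$. So the only difficult case is that of two vertices $x,x'\in X$ whose legs have the same colour. Let $x'$ use its leg, and consider a second edge at $x$.
\begin{itemize}
\item If it goes to $D$, use it.
\item If it goes to $X$, move to a neighbour $y$ of $x$ in the forest and use the leg of $y$. Here $g(y)\neq g(x)$.
\item If it goes to $v\in W$, continue to a neighbour $y\in X$ of $v$ with $f(y)\neq f(x)$ and use the leg of $y$.
\end{itemize}
No colour is repeated in any of these cases.

Finally, for $\delta\leq5$ take $D$ from Fact \ref{fact:leaves}, so that $W=\emptyset$. Distinct colours on $D$ give $rvx_k(G)\leq3n/d$ for every $k$. The total colouring above, with $q=1$, gives $trc(G)\leq2|D|+5\leq6n/d+5$.
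\end{proof}

\end{document}
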